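# The maximum product of cross-intersecting families for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang determined the maximum of $|\mathcal A||\mathcal B|$ over cross-intersecting families $\mathcal A\subseteq\binom{[n]}k$, $\mathcal B\subseteq\binom{[n]}\ell$ with no common element, assuming $n\ge2\ell\ge2k$. We remove the assumption $n\ge 2\ell$. For every $n>k+\ell$ we determine the maximum and all extremal pairs, both with and without the non-triviality condition. This settles the range left open by the Matsumoto–Tokushige theorem and proves a conjecture of Tokushige. The answer is given by an explicit recursion with fewer than $k+\ell$ steps, and has a closed form when $n\ge \ell+2k$.

## 1. Introduction

A *pair* consists of nonempty families $\mathcal A\subseteq\binom{[n]}k$ and $\mathcal B\subseteq\binom{[n]}\ell$ such that $A\cap B\ne\emptyset$ for all $A\in\mathcal A$, $B\in\mathcal B$. It is *non-trivial* if $\bigcap_{F\in\mathcal A\cup\mathcal B}F=\emptyset$. Let $M=M(n,k,\ell)$ be the maximum of $|\mathcal A||\mathcal B|$ over all pairs, and let $M^*$ be the maximum over non-trivial pairs. Throughout,
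$$d=n-k-\ell\ge1 .$$
For $n\le k+\ell$ the problem is degenerate, since each set is disjoint from at most one set on the other side.

The pair of full stars has product $s=\binom{n-1}{k-1}\binom{n-1}{\ell-1}$. For $1\le r\le\ell$ and $1\le j\le k$ consider
$$\mathcal C_r=\big(\{A:A\cap[r]\neq\emptyset\},\ \{B:[r]\subseteq B\}\big),$$
$$\mathcal H_j=\big(\{A:1\in A\text{ or }[2,j+1]\subseteq A\},\ \{B:1\in B,\ B\cap[2,j+1]\ne\emptyset\}\big).$$
Their products are
$$c_r=\left(\tbinom nk-\tbinom{n-r}k\right)\tbinom{n-r}{\ell-r},\qquad h_j=\left(\tbinom{n-1}{k-1}+\tbinom{n-j-1}{k-j}\right)\left(\tbinom{n-1}{\ell-1}-\tbinom{n-j-1}{\ell-1}\right).$$
Note that $c_1=s$ and $c_2=h_1$.

### Previous results

Let $k\le\ell$.

* For $n\ge2\ell$, Matsumoto and Tokushige [11], extending Pyber [13], proved that $M=s$.
* For $n\ge2\ell$, Wu and Zhang [15] proved that $M^*=\max\{h_1,h_k\}$ and found the extremal pairs. The case $k=\ell$ is due to Frankl–Kupavskii [3] and Wu–Xiong (see [15]).
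* For $k+\ell<n<2\ell$, Tokushige [14] posed the problem of finding $M$, and expected infinitely many extremal structures. He conjectured that if $h_j<s$ for all $j$, then $M=s$ and only stars are extremal [14, Conjecture 1]. He proved this under additional inequalities, and for large $n$ when $k/n$ and $\ell/n$ are fixed and the limiting inequalities are strict.

Later work treats the variant in which *each* family has empty intersection. It was solved for $k=\ell$ by Frankl–Wang [5] ($k\ge8$) and Huang [9] ($k\geq 3$), and for $n\ge2\ell\ge2k\ge6$ by Wu–Zhang [16]. Chang, Liu and Liu [2] extended the Matsumoto–Tokushige theorem to several families. For two families, all these results require $n\ge2\ell$. We do not treat the variant of [5, 9, 16] here.

### New results

For a binary word $w$ of length $t\ge0$, let $P$ and $Q$ be the sets of positions of its zeros and its ones. Put
$$K=k-|P|,\qquad L=\ell-|Q|,\qquad N=n-t=K+L+d .$$
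We attach a subscript $w$ to these and later quantities when needed. Call $w$ *admissible* if $K,L\ge1$, and then define
$$\mathcal A_w=\{A\in\tbinom{[n]}k: A\cap[i]=(P\cap[i])\cup\{i\}\text{ for some }i\in Q\cup\{t+1\}\},$$
$$\mathcal B_w=\{B\in\tbinom{[n]}\ell: B\cap[i]=(Q\cap[i])\cup\{i\}\text{ for some }i\in P\cup\{t+1\}\}.$$
This is a pair, because sets $A$ and $B$ with indices $i$ and $i'$ both contain $\min\{i,i'\}$. These are the maximal lexicographic pairs of [4, 10]. The empty word $\varnothing$ gives the stars, $1^{r-1}$ gives $\mathcal C_r$, and $10^{j-1}$ gives $\mathcal H_j$.

Let $a_w=|\mathcal A_w|$, $b_w=|\mathcal B_w|$ and $\pi(w)=a_wb_w$. If $x_w,y_w$ count the members with index $i\le t$, then $x_\varnothing=y_\varnothing=0$ and
$$\begin{aligned}a_w&=x_w+\tbinom{N-1}{K-1},& b_w&=y_w+\tbinom{N-1}{L-1},\\ (x_{w0},y_{w0})&=(x_w,b_w),& (x_{w1},y_{w1})&=(a_w,y_w).\end{aligned}\tag{1}$$

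**The greedy rule.** Start with $w=\varnothing$. While $w$ is admissible, append $1$ if
$$b_w\tbinom{N-2}{K-1}\ \ge\ a_w\tbinom{N-2}{L-1},\tag{2}$$
and append $0$ otherwise. The admissible words visited are called *greedy*. There are at most $k+\ell-1$ of them.

**Theorem 1.** Let $1\le k\le\ell$ and $n>k+\ell$.

**(a)** $M=\max\{\pi(w):w\text{ greedy}\}$. Up to isomorphism, the extremal pairs are exactly the pairs $(\mathcal A_w,\mathcal B_w)$ for the greedy words attaining this maximum. There are at most three such words.

**(b)** Let $\ell\ge2$ and $h=\max\{h_1,\dots,h_k\}$.

* If $h\le s$, then $M=s$ and $M^*=h$. The pairs attaining $M^*$ among non-trivial pairs are exactly the $\mathcal H_j$ with $h_j=h$, up to isomorphism and, when $k=\ell$, interchanging the families.
* If $h>s$, then $M^*=M$, with the same extremal pairs as in (a).

If $h<s$, then by (b) every non-trivial pair has product less than $s$. **Thus Tokushige's conjecture holds.** An analogous test works for every word. Call two admissible words *neighbours* if one is obtained from the other by appending $10^j$ or $01^j$ for some $j\ge0$. Call $w$ *optimal* if $\pi(w)=M$.

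**Theorem 2.** Suppose that $\pi(w)\ge\pi(u)$ for every neighbour $u$ of the admissible word $w$. Then $w$ is optimal. Moreover, every admissible $z\neq w$ that is not a neighbour of $w$ satisfies $\pi(z)<\pi(u)$ for some neighbour $u$ of $w$.

In a large range the answer has a closed form. Part (c) below is the result of [15], which we recover from Theorem 1.

**Theorem 3.** Let $k\le\ell$, $\ell\ge2$ and $d\ge1$.

**(a)** If $d(n-k)\ge k^2$, then $M=\max_r c_r$. The threshold $k^2$ cannot be replaced by $\lambda k^2$ for any constant $\lambda<1$.

**(b)** If $d\cdot\max\{k,\ell-k\}\ge k^2$, in particular if $n\ge\ell+2k$, then $M^*=\max\{h_k,c_2,\dots,c_\ell\}$.

**(c)** If $n\ge2\ell$, then $M^*=\max\{h_1,h_k\}$.

Close to $n=k+\ell$, in contrast, every word beginning with $1$ occurs as the answer. This confirms Tokushige's expectation and explains the recursive form of Theorem 1(a).

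**Theorem 4.** For every binary word $w$ beginning with $1$ there is $p\in(0,\frac12)$ with the following property. For all large $n$, with $k=\lfloor pn\rfloor$ and $\ell=n-k-1$, the pair $(\mathcal A_w,\mathcal B_w)$ is the unique extremal pair, up to isomorphism, for both $M$ and $M^*$.

*Examples.* For $(n,k,\ell)=(10,3,6)$ we have $s=4536$ and $(h_1,h_2,h_3)=(4480,4515,4440)$. So $M^*=4515$, and the formula of [15] does not extend to this case. For $(13,4,8)$ the greedy words are $\varnothing,1,10,101,1010,10100$, with products $174240$, $177870$, $178080$, $176988$, $175812$, $176890$. So $M=M^*=178080$.

### Quoted results

**(T1)** (Kruskal–Katona theorem in Hilton's form [8]; see [4].) If $(\mathcal A,\mathcal B)$ is a pair, then so are the first $|\mathcal A|$ $k$-sets and the first $|\mathcal B|$ $\ell$-sets in lexicographic order.

**(T2)** (Füredi–Griggs [7]; Mörs [12, Theorem 7].) Let $m>k$ and $b=\sum_{q=1}^r\binom{z_q}{m-q+1}$, where $z_1>\dots>z_r\ge m-r+1$ and $r\le k$. Then the family of $b$ sets of size $m$ with smallest $k$-shadow is unique up to isomorphism.

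**(T3)** (Füredi [6].) Let $k,\ell\ge2$, and put
$$S=\tbinom{n-1}{k-1}-\tbinom{n-\ell-1}{k-1},\qquad T=\tbinom{n-1}{\ell-1}-\tbinom{n-k-1}{\ell-1}.$$
A non-trivial pair with $|\mathcal A|>S$ and $|\mathcal B|>T$ has $|\mathcal A|=S+1$ and $|\mathcal B|=T+1$.

## 2. Reduction to words

In Sections 2 and 3 we do not assume $k\le\ell$. The construction of the pairs is symmetric under interchanging $k$ with $\ell$, the letter $0$ with $1$, and the two families.

A *node* is an admissible word, or a word $u0$ or $u1$ with $u$ admissible. Non-admissible nodes have $KL=0$ and are called *leaves*. For a node $w$ put
$$X=\tbinom NK,\qquad Y=\tbinom NL,\qquad E_w^-=(x_w,\,y_w+Y),\qquad E_w^+=(x_w+X,\,y_w).$$
For admissible $w$ put $V_w=(a_w,b_w)$. Pascal's identity and (1) give
$$E^-_{w0}=E^-_w,\qquad E^+_{w0}=V_w=E^-_{w1},\qquad E^+_{w1}=E^+_w .$$
Let $\mathcal V$ consist of all the points $V_w$ and the two points $E^\pm_\varnothing$, and write $\pi(a,b)=ab$. The identities above have the following immediate consequences.

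* The set $\mathcal V$ is a chain along which the first coordinate strictly increases and the second strictly decreases.
* The points of $\mathcal V$ strictly between $E_w^-$ and $E_w^+$ are the $V_z$ for which $w$ is a prefix of $z$.
* We have $E_w^-=V_u$ if $w=u10^j$, and $E_w^+=V_u$ if $w=u01^j$. So for admissible $w$, each of $E_w^\pm$ is the point of a neighbour of $w$ or has product $0$.

**Lemma 5.** Every pair satisfies $|\mathcal A|\le a_w$ and $|\mathcal B|\le b_w$ for some admissible $w$. If equality holds in both, then $(\mathcal A,\mathcal B)\cong(\mathcal A_w,\mathcal B_w)$.

*Proof.* Let $v$ be a node of length $t$. By induction on $t$, the $k$-sets with $A\cap[t]=P_v$ occupy the lexicographic positions $x_v+1,\dots,x_v+X_v$. Likewise the $\ell$-sets with $B\cap[t]=Q_v$ occupy the positions $y_v+1,\dots,y_v+Y_v$.

Choose the leaf $v$ with $x_v<|\mathcal A|\le x_v+X_v$. As $K_vL_v=0$, any two sets $A,B$ with these traces are disjoint. Hence (T1) gives $|\mathcal B|\le y_v$. Both coordinates of $E_v^+$ are therefore positive, so $E_v^+=V_w$ for some $w$. This proves the first claim.

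Let $m=n-\ell$ and $\mathcal B^c=\{[n]\setminus B:B\in\mathcal B\}$. The $k$-sets meeting all members of $\mathcal B$ are those outside the $k$-shadow of $\mathcal B^c$. By the first claim and the chain property, no pair has sizes $(a_w+1,b_w)$. So if a pair has sizes $(a_w,b_w)$, then $\mathcal B^c$ has minimum $k$-shadow and $\mathcal A$ is the complement of that shadow.

Write $P_w\cup\{|w|+1\}=\{i_1<\dots<i_r\}$. Then $r\le k$, and the definition of $\mathcal B_w$ gives $b_w=\sum_{q=1}^r\binom{n-i_q}{m-q+1}$, with all terms positive. By (T2), $\mathcal B^c\cong\mathcal B_w^c$, and the second claim follows. ∎

## 3. A sharp inequality for every word

Fix an admissible $w$. For $(a,b)\in\mathbb R^2$ put $\xi=a-x_w$ and $\eta=b-y_w$, and define
$$\gamma_w=\frac{KL}{dN},\qquad \Lambda_w=XY-Y\xi-X\eta,\qquad R_w=\xi\eta,\qquad G_w=\gamma_w\Lambda_w-R_w .$$

The following proposition is the key to all our results. For $w=\varnothing$ it is the classical Hoffman-type eigenvalue bound for the bipartite Kneser graph (see [1] for related quadratic inequalities). Every word yields such a bound, and the bound holds along the whole chain.

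**Proposition 6.** $G_w\ge0$ on $\mathcal V$, with equality exactly at $E_w^-$, $V_w$ and $E_w^+$.

*Proof.* Both $\Lambda_w$ and $R_w$ vanish at $E_w^\pm$. At $V_w$ we have $\xi=KX/N$, $\eta=LY/N$ and $\Lambda_w=dXY/N$, so $G_w=0$.

Let $v\in\{w0,w1\}$ be admissible. We claim that, for some constant $\theta\in(0,1)$,
$$\theta\,G_w=G_v+(1-\theta)R_v .\tag{3}$$
By symmetry take $v=w0$. Then $X_v=\frac KNX$, $Y_v=\frac{K+d}NY$, $x_v=x_w$ and $y_v=y_w+\frac LNY$. Hence
$$\Lambda_v=\tfrac KN\Lambda_w-\tfrac dNY\xi,\qquad R_v=R_w-\tfrac LNY\xi ,$$
and so $G_w=\frac Ld\Lambda_v-R_v$. Since $\gamma_v=\frac{K-1}{N-1}\cdot\frac Ld$, identity (3) holds with $\theta=\frac{K-1}{N-1}$.

On $\mathcal V$, the function $R_v$ is positive strictly between $E_v^-$ and $E_v^+$, and negative before $E_v^-$ and after $E_v^+$.

First let $w$ be a proper prefix of an admissible $z$, and let $v\in\{w0,w1\}$ be a prefix of $z$. By induction on $|z|-|w|$ we have $G_v(V_z)\ge0$. Also $R_v(V_z)>0$, so (3) gives $G_w(V_z)>0$. This proves the proposition, for every word, at the points between its two endpoints.

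For the other points, use induction on the length of the word. The empty word has no other points. If $G_w\ge0$ on all of $\mathcal V$, then $G_v=\theta G_w-(1-\theta)R_v>0$ at every point before $E_v^-$ or after $E_v^+$. ∎

To apply this to products, write $\gamma=\gamma_w$ and put
$$\rho=\gamma X-x_w,\qquad \tau=\gamma Y-y_w,\qquad C=\gamma(1+\gamma)XY>0 .$$
Then $G_w=C-(a+\rho)(b+\tau)$. Define
$$f_w(a)=a\Big(\frac C{a+\rho}-\tau\Big)=C-\tau a-\frac{C\rho}{a+\rho}\qquad(a>-\rho).$$
The domain contains $[x_w,x_w+X]$. The function has three properties.

**(F1)** If $(a,b)\in\{E_w^-,V_w,E_w^+\}$, then $ab=f_w(a)$. Every other point $V_z$ with $a_z$ in the domain satisfies $\pi(z)<f_w(a_z)$. This is Proposition 6.

**(F2)** If $\rho<0$, then $f_w$ is strictly convex. If $\rho\ge0$, then $f_w$ is concave and its domain contains $(0,\infty)$.

**(F3)** $f_w'(a_w)\ge0$ if and only if (2) holds. Indeed, $f_w'(a_w)=b_w-a_w\frac{b_w+\tau}{a_w+\rho}$, and
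$$a_w+\rho=\frac{K(L+d)}{dN}X=\frac{N-1}d\binom{N-2}{K-1},\qquad b_w+\tau=\frac{N-1}d\binom{N-2}{L-1}.$$

**Proof of Theorem 2.** By Lemma 5 it suffices to prove the second assertion. The hypothesis gives $\pi(E_w^\pm)\le\pi(w)$.

Suppose first that $w$ is not a prefix of $z$. Then $a_z\notin[x_w,x_w+X]$. At the interior point $a_w$ of this interval, $f_w$ is at least as large as at both ends. So $f_w$ is not strictly convex, and by (F2) it is concave and defined at $a_z$. Concavity and (F1) give
$$\pi(z)<f_w(a_z)\le\max\{\pi(E_w^-),\pi(E_w^+)\}.$$

Now suppose that $w$ is a prefix of $z$. By symmetry assume that $z$ begins with $w1$. As $z$ is not a neighbour of $w$, it begins with $u1$ for some neighbour $u=w10^j$. We have $E_u^-=V_w$. Also $E_u^+=V_{w10^{j-1}}$ if $j\ge1$, and $E_u^+=E_w^+$ if $j=0$. Moreover
$$a_w<a_u<a_z<x_u+X_u .$$
If $f_u$ is convex, then $f_u(a_z)\le\max\{\pi(u),\pi(E_u^+)\}$. If $f_u$ is concave, then $f_u(a_w)=\pi(w)\ge\pi(u)=f_u(a_u)$ implies $f_u(a_z)\le\pi(u)$. In both cases $\pi(z)<f_u(a_z)$ by (F1).

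Each upper bound obtained is positive, since it exceeds $\pi(z)$. It is therefore the product of a neighbour of $w$. ∎

**Proof of Theorem 1(a).** Let $z$ be admissible but not greedy, and let $w$ be its longest greedy prefix. The next letter of $z$ is the one that the rule rejects.

If (2) holds at $w$, then $z$ begins with $w0$, so $x_w<a_z<a_w$. By (F2) and (F3), $f_w$ is convex or nondecreasing on $[x_w,a_w]$. Hence
$$\pi(z)<f_w(a_z)\le\max\{\pi(E_w^-),\pi(w)\}.$$
If (2) fails, then $a_w<a_z<x_w+X$, and $f_w$ is convex or decreasing on $[a_w,x_w+X]$. Hence $\pi(z)<\max\{\pi(w),\pi(E_w^+)\}$.

So every optimal word is greedy, and Lemma 5 gives the value of $M$ and the extremal pairs. By Theorem 2, any two optimal words are neighbours. The longest optimal word has at most two shorter neighbours, so there are at most three optimal words. ∎

We record one more consequence.

**Lemma 7.** Let $w$ be admissible. If $x_w>\gamma_wX$ or $y_w>\gamma_wY$, then no word with prefix $w$ is optimal.

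*Proof.* By symmetry assume the first inequality. Then $f_w$ is strictly convex. So every admissible $z$ with prefix $w$ satisfies $\pi(z)\le f_w(a_z)<\max\{\pi(E_w^-),\pi(E_w^+)\}$. ∎

## 4. Non-trivial pairs

Let $\ell\ge2$, $\alpha=\binom{n-1}{k-1}$ and $\beta=\binom{n-1}{\ell-1}$. For $0\le j\le k$ put
$$\alpha_j=\alpha+\tbinom{n-j-1}{k-j},\quad \beta_j=\beta-\tbinom{n-j-1}{\ell-1},\quad \delta_j=\tbinom{n-j-2}{k-j},\quad \varepsilon_j=\tbinom{n-j-2}{\ell-2},\quad \sigma_j=\frac{\varepsilon_j}{\delta_j}.$$
Thus $h_j=\alpha_j\beta_j$. For $j<k$ we have $\alpha_j-\alpha_{j+1}=\delta_j$ and $\beta_{j+1}-\beta_j=\varepsilon_j$. Direct calculation gives
$$\sigma_{j+1}=\Big(1+\frac d{k-j}\Big)\sigma_j,\tag{4}$$
$$h_{j+1}-h_j=\delta_j(\sigma_j\alpha_{j+1}-\beta_j)=\delta_j(\sigma_j\alpha_j-\beta_{j+1}).\tag{5}$$

The next lemma concerns the reversed order $k\ge\ell$.

**Lemma 8.** If $k\ge\ell\ge2$, then $\beta_j\le\sigma_j\alpha$ for $0\le j\le k$. Consequently $h_1<\dots<h_k$.

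*Proof.* The numbers $g_i=\binom{n-i-2}{k-i-1}$, $0\le i<k$, are nonincreasing and sum to $\alpha$. Put $U_j=g_0+\dots+g_{j-1}$. We prove $\beta_j\le\sigma_jU_j$ by induction. For $j=0$ both sides vanish. For $j<k$, since $n-2k\le d$,
$$\delta_j-g_j=\frac{n-2k-1+j}{k-j}\,g_j\le\frac{d(j+1)}{k-j}\,g_j\le\frac d{k-j}\,U_{j+1}.$$
Therefore
$$\beta_{j+1}=\beta_j+\sigma_j\delta_j\le\sigma_j(U_{j+1}+\delta_j-g_j)\le\sigma_{j+1}U_{j+1}$$
by (4). The last claim follows from (5), because $\alpha_{j+1}>\alpha$. ∎

**Proof of Theorem 1(b).** Now $k\le\ell$. If $w\ne\varnothing$, then $a_w>\alpha$ or $b_w>\beta$, so $(\mathcal A_w,\mathcal B_w)$ is non-trivial. In particular $M^*\ge h$. Trivial pairs have product at most $s$, which settles the case $h>s$. Assume $h\le s$.

The neighbours of $\varnothing$ are the words $10^{j-1}$ with $1\le j\le k$ and, if $k\ge2$, the words $01^{j-1}$ with $1\le j\le\ell$. The former have products $h_j$. Denote the products of the latter by $h_j'$.

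Suppose that $k\ge2$. Lemma 8 with $k$ and $\ell$ interchanged gives $h_j'\le h_\ell'$. With $S,T$ as in (T3), put
$$e=\alpha-S=\tbinom{k+d-1}d,\qquad e'=\beta-T=\tbinom{\ell+d-1}d .$$
Then $h_k=(S+e+1)T$ and $h_\ell'=S(T+e'+1)$. We have $e'\ge e\ge2$ and
$$\frac{\beta/e'}{\alpha/e}=\frac{n-k}{n-\ell}\ge1,$$
so $T/e'\ge S/e$. It follows that $T\ge S$ and $T/(e'+1)\ge S/(e+1)$. The last inequality says that $h_k\ge h_\ell'$, and it is strict when $k<\ell$.

Thus, for every $k\ge1$, all neighbours of $\varnothing$ have product at most $h\le s$. By Theorem 2, $M=s$ and $\pi(w)\le h$ for every admissible $w\ne\varnothing$. Equality holds only for the words $10^{j-1}$ with $h_j=h$ and, when $k=\ell$, the corresponding words $01^{j-1}$.

Let $(\mathcal A,\mathcal B)$ be non-trivial. If $|\mathcal A|\le a_w$ and $|\mathcal B|\le b_w$ for some $w\ne\varnothing$, then the bound and the equality statement follow from Lemma 5.

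Otherwise Lemma 5 gives $|\mathcal A|\le\alpha$ and $|\mathcal B|\le\beta$. Then $k\ge2$, since for $k=1$ the family $\mathcal A$ would consist of one singleton and the pair would be trivial. The points $(\alpha+1,T)$ and $(S,\beta+1)$ belong to nonempty words, so $|\mathcal B|>T$ and $|\mathcal A|>S$. By (T3) the product equals $(S+1)(T+1)$. Now $T\ge S=\sum_{i=2}^{\ell+1}\binom{n-i}{k-2}\ge2$ and $e\ge2$, so
$$h_k-(S+1)(T+1)=eT-S-1>0 .$$
Hence this pair is not extremal. ∎

## 5. Closed forms: proof of Theorem 3

**(a)** At $w=\varnothing$, inequality (2) reduces to $n-k\ge n-\ell$. So the first greedy letter is $1$. An optimal word containing a zero therefore has an admissible prefix $w=1^r0$ with $r\ge1$. For this word $K=k-1$, $L=\ell-r$, $N=n-r-1$, and
$$x_w=\sum_{i=1}^r\binom{n-i}{k-1}\ge rX,\qquad y_w=\binom N{L-1}=\frac L{k+d}\,Y .$$
If $rd\ge k-1$, then $\gamma_w<(k-1)/d\le r$, so $x_w>\gamma_wX$. If $rd<k-1$, then
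$$dN-K(k+d)=d(n-k)-rd-k(k-1)\ge k-rd>0,$$
so $y_w>\gamma_wY$. Both cases contradict Lemma 7. Thus only words consisting of ones can be optimal, and $M=\max_rc_r$.

For sharpness, let $p_0=1-1/\sqrt2$ and fix $p\in(p_0,0.3)$. Take $k=\lfloor pn\rfloor$ and $\ell=\lfloor n/(2-p)\rfloor$, and let $n\to\infty$. Then $c_2/s\to1$, and $c_{r+1}/c_r\le\frac{r+1}r\cdot\frac\ell n<1$ for $r\ge2$. On the other hand,
$$\frac{h_2}s\to\frac{(1+p-p^2)(3-2p)}{(2-p)^2}=1+\frac{(1-p)(4p-2p^2-1)}{(2-p)^2}>1 .$$
So $M>\max_rc_r$ for large $n$. Finally,
$$\frac{d(n-k)}{k^2}\to\frac{1-p}{p^2}\Big(1-p-\frac1{2-p}\Big),$$
and this limit tends to $1$ as $p\downarrow p_0$.

**(b)** The hypothesis implies that of (a), and all the listed numbers are products of non-trivial pairs. If $h>s$, the claim follows from (a) and Theorem 1(b). If $h\le s$, then $M^*=h$, and it suffices to show that $h\in\{h_1,h_k\}$.

Suppose that $h_j\ge\max\{h_{j-1},h_{j+1}\}$ for some $1<j<k$. By (5),
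$$\sigma_j\le\min\Big\{\frac{\beta_j}{\alpha_{j+1}},\frac{\beta_{j+1}}{\alpha_j}\Big\},\qquad \sigma_{j-1}\ge\max\Big\{\frac{\beta_j}{\alpha_{j-1}},\frac{\beta_{j-1}}{\alpha_j}\Big\}.$$
Together with (4), this gives
$$1+\frac d{k-1}\le\frac{\sigma_j}{\sigma_{j-1}}\le\min\Big\{\frac{\alpha_{j-1}}{\alpha_{j+1}},\frac{\beta_{j+1}}{\beta_{j-1}}\Big\}\le\min\Big\{\frac{\alpha_1}{\alpha},\frac{\beta}{\beta_1}\Big\}\le\min\Big\{2,\ 1+\frac{k+d}{\ell-1}\Big\}.$$
Hence $d\le k-1$ and $d(\ell-k)\le k(k-1)$, contrary to the hypothesis.

**(c)** By the Matsumoto–Tokushige theorem $h\le s$, so $M^*=h$. By (5) it suffices to prove
$$\beta_j/\varepsilon_j\le\alpha/\delta_j\qquad(2\le j<k),\tag{6}$$
since then $h_2<\dots<h_k$.

Let $j\ge3$, and fix $n,\ell,j$. The left side of (6) does not depend on $k$. For $k\le n/2$, replacing $k$ by $k+1$ multiplies the right side by $\frac{k-j+1}k\cdot\frac{n-k}{n-k-2}\le1$. So it is enough to check (6) at $k=\ell$. If $n>2\ell$, this is Lemma 8. If $n=2\ell$, it holds because $\varepsilon_j=\delta_j$ and $\beta_j\le\beta=\alpha$.

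Let $j=2$, so that $n\ge7$. With $m=n-\ell\ge n/2$,
$$\frac{\beta_2}{\varepsilon_2}=\frac{n-3}{m-1}\Big(\frac{n-2}m+1\Big)\le\frac{6(n-3)}{n-2},\qquad \frac{\delta_2}\alpha=\frac{(k-1)(n-k)(n-k-1)}{(n-1)(n-2)(n-3)}.$$
Apply AM–GM to $2k-2$, $n-k$ and $n-k-1$. It shows that the product of the two displayed quantities is at most $\frac{(2n-3)^3}{9(n-1)(n-2)^2}$. This is less than $1$, because the denominator exceeds the numerator by $n(n-3)(n-6)-9>0$. ∎

## 6. Every word occurs: proof of Theorem 4

For a word $v$ put $\omega_v(p)=p^{|P_v|}(1-p)^{|Q_v|}$. Let $k=\lfloor pn\rfloor$ and $\ell=n-k-1$, with $p\in(0,1)$ fixed. For each fixed $v$, both $X_v/\binom nk$ and $Y_v/\binom n\ell$ equal $\omega_v(p)+O(1/n)$.

By (1), $a_u$ is the sum of $X_{v0}$ over $v=u$ and all $v$ such that $v1$ is a prefix of $u$. Likewise $b_u$ is the sum of $Y_{v1}$ over $v=u$ and all $v$ such that $v0$ is a prefix of $u$. Every infinite binary sequence begins with exactly one of the words $v0$, $v1$ occurring as subscripts in these two sums, so their weights $\omega$ add up to $1$. Let $\mu_u(p)$ be the total weight of the words in the first sum. For fixed $u$ we obtain
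$$a_u\Big/\tbinom nk=\mu_u(p)+O(1/n),\qquad b_u\Big/\tbinom n\ell=1-\mu_u(p)+O(1/n).\tag{7}$$

We have $\mu_w(0)=0$. Also $\mu_w(\frac12)>\frac12$, because $w$ begins with $1$. Fix $p\in(0,\frac12)$ with $\mu_w(p)=\frac12$. By Theorem 2 and Lemma 5, it suffices to show that, for large $n$, every neighbour $u$ of $w$ has $\pi(u)<\pi(w)$.

*A fixed neighbour $u$.* The points $V_u$ and $V_w$ are the two endpoints $E_v^\pm$ of a fixed word $v$. For example, if $u=w10^j$ then $v=u0$. Hence $|\mu_u(p)-\frac12|=\omega_v(p)>0$. By (7),
$$\pi(u)/\pi(w)\to4\mu_u(p)(1-\mu_u(p))<1 .$$

*Long neighbours.* Let $u=w10^j$ and $v=u0$. Then $V_u=(a_w+X_v,\,b_w-Y_v)$. So $\pi(u)<\pi(w)$ as soon as $Y_v/X_v\ge b_w/a_w$.

Both $Y_{w1}/X_{w1}$ and $b_w/a_w$ equal $(1+O(1/n))\binom n\ell/\binom nk$. Since $d=1$, appending $0$ to an admissible word multiplies $Y/X$ by $1+1/K>1+1/n$. So there is a constant $D=D(w,p)>0$ such that, for large $n$ and all admissible $u=w10^j$,
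$$\frac{Y_v}{X_v}\ge\Big(1+\frac jn\Big)\Big(1-\frac Dn\Big)\frac{b_w}{a_w}.$$
The right side is at least $b_w/a_w$ whenever $j\ge2D$ and $n\ge2D$. The neighbours $w01^j$ are treated symmetrically.

Only a finite set of neighbours, independent of $n$, remains. These are covered by the first case. ∎
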